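\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nt}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ep}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\et}{\mathrm{et}}
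\newcommand{\mul}{\mathrm{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Components of moduli of abelian varieties]{Intersections of components of moduli of abelian varieties via Young tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the irreducible components of the moduli space $\cA_{g,d}$ of polarized abelian varieties meet in a characteristic $p$ dividing $d$. The components through a given point are detected by skew Kostka numbers. Any set of components with the same prime-to-$p$ type has a non-empty intersection, and we give a closed formula for its dimension. As an application, we find all the types with which a given polarized abelian variety lifts to characteristic zero.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the moduli stack $\cA_{g,d}$ of $g$-dimensional abelian varieties $A$ with a polarization $\lambda$ of degree $d^2$, at a prime $p$ dividing $d$. In characteristic zero, the connected components of $\cA_{g,d}$ are classified by the elementary divisors of $\lambda$. In characteristic $p$ the prime-to-$p$ parts of the elementary divisors are still locally constant, and we fix them once and for all. The $p$-parts are recorded by a partition $\delta$ of $m=v_p(d)$ with at most $g$ parts, called the \textit{type}. The type can change under specialization. As a consequence, the closures of the loci of different types need not be disjoint.

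\medskip
The study of this phenomenon goes back to Mumford (\cite{Mum71}). Norman showed that distinct components can meet in characteristic $p$ (\cite{Nor78}). Norman and Oort computed the dimensions of the $p$-rank strata, and proved that the ordinary locus is dense and that every polarized abelian variety lifts to characteristic zero (\cite{NO80}). The irreducible components were then classified by de Jong (\cite{dJ93}): they are the closures $X_\delta$ of the ordinary loci of type $\delta$. These results leave open the incidence problem. Which components pass through a given point? Which components meet, and in what dimension? And, writing $Z_\delta$ for the closure of the characteristic-zero component of type $\delta$, which $Z_\delta$ pass through a given point? To our knowledge, no general answer to these questions has been available.

\medskip
We answer all three, for all $g$, $d$ and $p$. The answers involve two partitions attached to a point $x=(A,\lambda)$ over an algebraically closed field $k$ of characteristic $p$ (Definition~\ref{defn:invariants}):
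\begin{itemize}
\item the \textit{\'etale type} $\alpha(x)$, which is the type of the finite abelian $p$-group $(\ker\lambda)(k)[p^\infty]$;
\item the \textit{local type} $\ep(x)$, which is the type of $\lambda$ on the local-local part of $A[p^\infty]$.
\end{itemize}
In the statement below, $\delta^t$ is the conjugate partition of $\delta$, and $H_\delta$ is the group $\bigoplus_i(\ZZ/p^{\delta_i})^2$ with its standard symplectic pairing.

\begin{thm}\label{thm:intro}
Let $x$ be a point of characteristic $p$, let $\delta$ be a type, and let $S$ be a non-empty set of types. Then
\begin{enumerate}
\item $\mathrm{(Theorem~\ref{thm:incidence})}$ $x$ lies on $X_\delta$ if and only if there is a semistandard Young tableau of shape $\delta/\alpha(x)$ and weight $\ep(x)$;
\item $\mathrm{(Theorem~\ref{thm:dimension})}$ the components $X_\delta$ with $\delta\in S$ have a common point, and
\[\dim\bigcap_{\delta\in S}X_\delta=\frac{g(g+1)}2-\max_{\delta,\eta\in S}\ \max_{i\ge1}\ (\delta^t_i-\eta^t_i);\]
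\item $\mathrm{(Theorem~\ref{thm:lifting})}$ $x$ lies on $Z_\delta$ if and only if $H_\delta$ has an isotropic subgroup $I$ of type $\alpha(x)$ such that $I^\perp/I\simeq H_\eta$ for a partition $\eta$ dominating $\ep(x)$.
\end{enumerate}
\end{thm}

At a point of $p$-rank zero, the conditions in (1) and (3) both say that $\delta$ dominates the type of $x$. Thus semicontinuity is the only obstruction there. This may be compared with the modular curve $X_0(p^n)$, whose components in characteristic $p$ all pass through every supersingular point (\cite[Chapter 13]{KM85}). Another special case of (3) is that $(A,\lambda)$ lifts with the one-part type $(m)$ exactly when $(\ker\lambda)(k)[p^\infty]$ can be generated by two elements (Corollary~\ref{cor:lifting}).

\medskip
The necessity of the conditions follows from semicontinuity and the Littlewood--Richardson rule for extensions of abelian $p$-groups. The main work is to realize every tableau by a chain of deformations. We first raise the $p$-rank by exactly one while keeping the type fixed. We then modify the Tate module of this deformation without changing its special fiber. The modification adds an arbitrary horizontal strip to the \'etale type, and the size of the strip is a part of the local type. Repeating the two steps fills in the tableau one strip at a time. All of our statements concern underlying topological spaces; we do not determine the scheme structure of the intersections.

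\subsection*{Roadmap}
Section~2 collects the facts we use about partitions, polarization types, $p$-rank strata and displays. In Section~3 we construct deformations of constant type and prescribed $p$-rank. In Section~4 we introduce the modification of Tate modules and prove parts (1) and (2) of Theorem~\ref{thm:intro}. Part (3) is proved in Section~5.

\subsection*{Notation and Conventions}
\begin{nt}
We fix a prime $p$ and positive integers $g,d$, and set $m=v_p(d)$ and $N=g(g+1)/2$. We fix a possible isomorphism class for the prime-to-$p$ part of $\ker\lambda$, and write $\cA$ for the corresponding open and closed substack of $\cA_{g,d}\otimes W(\ov\FF_p)$. It is a Deligne--Mumford stack of finite type. Its special fiber is denoted by $\cA_0$.
\end{nt}

\begin{conv}
Points of $\cA$ are not assumed to be closed, and are represented by objects over algebraically closed fields. A \textit{generization} of $x$ is a point whose closure contains $x$.
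\end{conv}

\begin{nt}\label{nt:R}
The letter $k$ stands for an algebraically closed field of characteristic $p$, and $W=W(k)$ for its ring of Witt vectors, with Frobenius $\sigma$. The letter $R$ stands for a complete discrete valuation ring with residue field $k$. Its fraction field $K$ may have characteristic $0$ or $p$. For a $p$-divisible group $\cX$ over $R$ we put $T(\cX)=\varprojlim\cX[p^n](\ov K)$, and we write $\cX^\vee$ for the dual.
\end{nt}

\begin{nt}
Let $\cP$ be the set of partitions of $m$ with at most $g$ parts. For a partition $\delta$ we set $\delta^t_i=\#\{j\mid\delta_j\ge i\}$. The parts of $\alpha\cup\ep$ are those of $\alpha$ together with those of $\ep$, so that $(\alpha\cup\ep)^t=\alpha^t+\ep^t$. For partitions of the same size, the \textit{dominance order} is given by
\[\ep\preceq\eta\quad\text{if and only if}\quad \ep^t_1+\dots+\ep^t_j\ge\eta^t_1+\dots+\eta^t_j\ \text{ for all }j.\]
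\end{nt}

\begin{nt}
We set $C_\delta=\bigoplus_i\ZZ/p^{\delta_i}$, and say that a group isomorphic to $C_\delta$ has type $\delta$. We equip $H_\delta=C_\delta\oplus\Hom(C_\delta,\QQ_p/\ZZ_p)$ with its standard alternating pairing. Every finite abelian $p$-group with a perfect alternating pairing is isometric to a unique $H_\delta$. A subgroup $L$ is \textit{Lagrangian} if $L=L^\perp$.
\end{nt}

\section{Backgrounds}
In this section we define the invariants in Theorem~\ref{thm:intro} and state the results from the literature on which the proof rests.

\subsection{Tableaux and abelian $p$-groups}
Let $s_\delta$ and $h_\ep$ be the Schur functions and the complete symmetric functions, and let $c^\delta_{\alpha,\eta}$ be the coefficient of $s_\delta$ in $s_\alpha s_\eta$. The \textit{skew Kostka number} $K_{\delta/\alpha,\ep}$ is the coefficient of $s_\delta$ in $s_\alpha h_\ep$. It counts the semistandard tableaux of shape $\delta/\alpha$ and weight $\ep$, and this count does not change when the entries of the weight are permuted (\cite[I.5]{Mac95}).

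\begin{thm}[Green, Klein; see \cite{Kle68} and {\cite[II.4]{Mac95}}]\label{thm:hall}
There is an exact sequence $0\to C_\eta\to C_\delta\to C_\alpha\to0$ if and only if $c^\delta_{\alpha,\eta}\ne0$.
\end{thm}

\begin{lem}\label{lem:kostka}
\begin{enumerate}
\item We have $K_{\delta/\alpha,\ep}\neq0$ if and only if $c^\delta_{\alpha,\eta}\ne0$ for some $\eta\succeq\ep$.
\item If $\ep=(n)\cup\ep'$ with $n\ge0$, then $K_{\delta/\alpha,\ep}=\sum_\beta c^\beta_{\alpha,(n)}K_{\delta/\beta,\ep'}$.
\end{enumerate}
\end{lem}
\begin{proof}
The coefficient of $s_\eta$ in $h_\ep$ is positive when $\eta\succeq\ep$ and zero otherwise. This gives (1). Part (2) follows from $h_\ep=s_{(n)}h_{\ep'}$.
\end{proof}

\subsection{Types of polarizations}\label{subsec:types}
Let $G$ be a finite commutative group scheme of $p$-power order over a field. Its type $\tau=\tau(G)$ is the partition such that $G[p^j]$ has order $p^{\tau^t_1+\dots+\tau^t_j}$ for all $j$. In characteristic zero this is the type of the group of geometric points. In characteristic $p$ it lists the elementary divisors of the Dieudonn\'e module over an algebraic closure.

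\begin{lem}\label{lem:semicontinuity}
\begin{enumerate}
\item Let $\cG$ be a finite locally free commutative group scheme of $p$-power order over a scheme. If $y$ is a generization of $x$, then $\tau(\cG_x)\preceq\tau(\cG_y)$.
\item For an exact sequence $0\to G'\to G\to G''\to0$ over a field, $\tau(G')\cup\tau(G'')\preceq\tau(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), the degree of the fibers of the finite scheme $\cG[p^j]$ is upper semicontinuous. For (2), the order of $G[p^j]$ is at most the product of the orders of $G'[p^j]$ and $G''[p^j]$.
\end{proof}

A \textit{quasi-polarization} of a $p$-divisible group $X$ is an isogeny $\lambda\colon X\to X^\vee$ with $\lambda^\vee=-\lambda$. Over an algebraically closed field it is given by an alternating form on the Tate module (in characteristic zero) or on the Dieudonn\'e module (in characteristic $p$). Hence $\tau(\ker\lambda)=\delta\cup\delta$ for a partition $\delta$ with at most $\frac12\operatorname{ht}X$ parts. We call $\delta$ the \textit{type} of $(X,\lambda)$.

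Over $k$ there is a canonical decomposition $X=X^\mul\times X^{\mathrm{ll}}\times X^\et$ into multiplicative, local-local and \'etale parts, which is respected by all quasi-isogenies. The $p$-rank is the height of $X^\et$. A quasi-polarization of $X$ amounts to a quasi-polarization of $X^{\mathrm{ll}}$ together with an isogeny $X^\et\to(X^\mul)^\vee$.

\begin{defn}\label{defn:invariants}
For a point $x=(A,\lambda)$ of $\cA$, let $\delta(x)\in\cP$ be the type of $X=A[p^\infty]$ with the induced quasi-polarization. If $x\in\cA_0$, let $f(x)$ be its $p$-rank, let $\alpha(x)$ be the type of the kernel of $X^\et\to(X^\mul)^\vee$, and let $\ep(x)$ be the type of $(X^{\mathrm{ll}},\lambda)$.

For $\delta\in\cP$, let $X_\delta\subset\cA_0$ be the closure of the set of ordinary points of type $\delta$. Let $Z_\delta\subset\cA$ be the closure of the set of points of characteristic zero and type $\delta$.
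\end{defn}

Thus $\delta(x)=\alpha(x)\cup\ep(x)$, where $\alpha(x)$ has at most $f(x)$ parts and $\ep(x)$ has at most $g-f(x)$ parts. Any two such partitions of total size $m$ occur, for any value of the $p$-rank. Indeed, take a product of ordinary and supersingular elliptic curves, polarized by suitable multiples of the principal polarizations of the factors.

We pass between generizations and deformations as follows. If $y$ is a generization of $x\in\cA_0$, there is a ring $R$ as in Notation~\ref{nt:R} and a morphism $\operatorname{Spec}R\to\cA$ taking the closed point to $x$ and the generic point to $y$. Conversely, suppose the quasi-polarized $p$-divisible group of $x$ is deformed over $R$. By the Serre--Tate theorem (\cite[Theorem 1.2.1]{Kat81}) and Grothendieck's existence theorem, the deformation comes from a polarized abelian scheme over $R$. Its generic fiber is then a generization of $x$.

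\begin{nt}\label{nt:filtration}
Let $(\cX,\lambda)$ be a deformation over $R$ of the quasi-polarized $p$-divisible group of $x\in\cA_0$. Let $\cX^\mul\subset\cX^0\subset\cX$ be its multiplicative part and its identity component, and put
\[\cY=\cX^0/\cX^\mul,\qquad\cX^\et=\cX/\cX^0.\]
The groups $\cX^\et$ and $(\cX^\mul)^\vee$ are constant. The filtration is compatible with homomorphisms and with duality. Therefore $\lambda$ induces a quasi-polarization $\lambda_\cY$ of $\cY$, whose special fiber has type $\ep(x)$. Moreover, $\cG=\ker\lambda$ has a filtration $\cG^\mul\subset\cG^0\subset\cG$ by finite flat subgroup schemes with
\begin{equation}\label{eq:filtration}
(\cG^\mul)^\vee\simeq C_{\alpha(x)},\qquad\cG^0/\cG^\mul\simeq\ker\lambda_\cY,\qquad\cG/\cG^0\simeq C_{\alpha(x)}.
\end{equation}
\end{nt}

\begin{rem}\label{rem:constant}
If $y\in\cA_0$ is a generization of $x$ with $f(y)=f(x)$, then $\cY_{\ov K}$ is local-local, and \eqref{eq:filtration} gives $\alpha(y)=\alpha(x)$. In particular, the type is locally constant on the ordinary locus. It is also locally constant in characteristic zero. So $x\in X_\delta$ (resp.\ $x\in Z_\delta$) if and only if $x$ has a generization of type $\delta$ which is ordinary (resp.\ of characteristic zero).
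\end{rem}

\subsection{The $p$-rank stratification}
Let $V_f\subset\cA_0$ be the closed set of points of $p$-rank at most $f$.

\begin{thm}\label{thm:prank}
\begin{enumerate}
\item $($\cite[Theorem 4.1]{NO80}$)$ For $0\le f\le g$, every irreducible component of $V_f$ has dimension $N-g+f$.
\item $($\cite[Lemma 1.6]{Oor74}$)$ Let $Y\subset\cA_0$ be closed and irreducible, with generic $p$-rank $f$. Then $Y\cap V_{f-1}$ is empty or of pure codimension one in $Y$.
\end{enumerate}
\end{thm}

By \cite{dJ93}, the $X_\delta$ are the irreducible components of $\cA_0$. Our proofs will not use their irreducibility.

\subsection{Displays}
We refer to \cite{Zin02} for displays, and use the following theorem of Lau.

\begin{thm}[{\cite[Proposition 2.1, Remark 2.3, Theorem C]{Lau13}}]\label{thm:lau}
For every $\FF_p$-algebra $B$ there is a functor $\Phi_B$ from $p$-divisible groups over $B$ to displays over $B$, compatible with base change and duality. Over a perfect field it is the covariant Dieudonn\'e functor. It restricts to an equivalence between infinitesimal $p$-divisible groups and nilpotent displays.
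\end{thm}

Let $(Y,\lambda)$ be a quasi-polarized local-local $p$-divisible group over $k$. Its Dieudonn\'e module $(M,F,V)$ carries an alternating form $\psi$ with $\psi(Fx,y)=\psi(x,Vy)^\sigma$, and hence $\psi(Fx,Fy)=p\psi(x,y)^\sigma$. The next lemma is a form of the method of \cite{Nor75} and \cite{NO80} for writing down deformations.

\begin{lem}\label{lem:display}
Let $\Theta_1,\Theta_2\in\End_W(M)$, and set $\Theta=\Theta_1+F\Theta_2F^{-1}\in\End(M[1/p])$. Assume that
\[\Theta_1F\Theta_2=0,\qquad\Theta^2=0,\qquad\psi(\Theta x,y)+\psi(x,\Theta y)=0\ \text{ for all }x,y.\]
Then $(Y,\lambda)$ has a deformation over $R=k[\![s]\!]$ whose geometric generic fiber has Dieudonn\'e module $M\otimes_WW(\ov K)$, with form $\psi$ and with Frobenius
\[F_t=(1+t\Theta)F,\qquad\text{where }t=[s^p].\]
In particular, the two fibers of this deformation have the same type.
\end{lem}
\begin{proof}
Let $(P,Q,F,F_1)$ be the display of the constant deformation, so that $P=M\otimes_WW(R)$. The maps $u_1=1+t\Theta_1$ and $u_2=1+[s]\Theta_2$ are automorphisms of $P$ which reduce to the identity over $k$. Therefore
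\[\mathcal D=(P,\ u_2^{-1}Q,\ u_1Fu_2,\ u_1F_1u_2)\]
is a display over $R$ lifting that of $Y$. Since $\sigma([s])=t$ and $\Theta_1F\Theta_2=0$, we have $u_1Fu_2=F_t$.

The hypotheses imply that $1+t\Theta$ preserves $\psi$, so $\psi(F_tx,F_ty)=p\psi(x,y)^\sigma$. On $u_2^{-1}Q$ we have $F_t=p\,u_1F_1u_2$. As $R$ is reduced, both $p$ and $\sigma$ are injective on $W(R)$. Hence, for $x,y\in u_2^{-1}Q$, the Verschiebung of $\psi(u_1F_1u_2x,u_1F_1u_2y)$ equals $\psi(x,y)$. This says that $\psi$ defines a homomorphism from $\mathcal D$ to its dual.

Since $Y$ is local-local, $\mathcal D$ and its dual are nilpotent modulo every power of $s$. Theorem~\ref{thm:lau} gives a compatible system of deformations of $Y$ and of $\lambda$ over the rings $R/s^n$. The lifts of $\lambda$ are antisymmetric by rigidity. The limit is a quasi-polarized $p$-divisible group over $R$. Its display, together with the form, agrees with $(\mathcal D,\psi)$ compatibly modulo all $s^n$. The two therefore agree over $R$, because $W(R)=\varprojlim W(R/s^n)$. Base change to $\ov K$ finishes the proof.
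\end{proof}

\section{Deformations of constant type}
In this section we show that the $p$-rank of a point of $\cA_0$ can be raised to any larger value without changing the type.

\subsection{Raising the $p$-rank}
The following statement goes back to de Jong's analysis of the loci of fixed type in \cite{dJ93}. We give a direct proof of the form we need.

\begin{prop}\label{prop:dense}
Every point $x\in\cA_0$ has an ordinary generization of type $\delta(x)$.
\end{prop}
\begin{proof}
By iteration, it is enough to find a generization of the same type and larger $p$-rank whenever $x$ is not ordinary. We keep the \'etale and multiplicative parts constant and deform the local-local part $(Y,\lambda)$ by Lemma~\ref{lem:display}. The hypotheses of that lemma are not affected by scaling $\psi$. For the choice of $\Theta_1$ and $\Theta_2$ we may therefore assume that $\psi(M,M)=W$. Put
\[M_1=\{y\in M\mid\psi(y,M)\subset pW\},\qquad U=M/M_1.\]
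Then $U$ is a non-zero $k$-vector space, and $M_1$ is stable under $F$. We claim that $\Theta_1,\Theta_2$ can be chosen so that $\Theta F$ preserves $M_1$ and is not nilpotent on $U$.

\smallskip
\textit{Case 1: $FM\not\subset M_1$.} The pairing $\psi(Fy,z)$ is non-zero modulo $p$. In coordinates, $\psi(Fw,w)\bmod p$ is then a non-zero polynomial $\sum\kappa_{ij}w_i^pw_j$, because the monomials $w_i^pw_j$ are distinct. So there is $w\in M$ for which $\psi(Fw,w)$ is a unit. Take
\[\Theta_1y=\psi(y,w)w,\qquad\Theta_2=0.\]
These satisfy the hypotheses of Lemma~\ref{lem:display}. The map $\Theta F$ sends $M_1$ into $pM$, and it sends $w\notin M_1$ to a unit multiple of $w$.

\smallskip
\textit{Case 2: $FM\subset M_1$.} Now $\psi(FM,M)$ and $\psi(M,VM)$ are contained in $pW$. Choose $a,b_0\in M$ with $\psi(b_0,a)=1$. Write $\psi(b_0,Fa)=p\kappa$ and set $b=b_0-\kappa Fb_0$. As $\psi(Fb_0,Fa)=p$, we get
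\[\psi(b,Fa)=0,\qquad\psi(b,a)\equiv1\pmod p.\]
Define endomorphisms of $M$ by
\[\Theta_1y=p^{-1}\psi(y,Fa)\,b,\qquad\Theta_2y=p^{-1}\psi(y,Vb)\,a.\]
Then $\Theta_1F\Theta_2=0$, since $\Theta_1Fa=0$, and
\[\Theta y=p^{-1}\big(\psi(y,Fa)\,b+\psi(y,b)\,Fa\big).\]
This map kills $b$ and $Fa$, so $\Theta^2=0$. The expression $\psi(\Theta y,z)$ is symmetric in $y$ and $z$, which is the last hypothesis of Lemma~\ref{lem:display}. Finally, $\Theta Fy\equiv\psi(y,a)^\sigma b$ modulo $M_1$. Hence $\Theta F$ preserves $M_1$, and it sends the non-zero class of $b$ in $U$ to itself. The claim is proved.

\smallskip
For $y\in U$, the element $F_t^ny$ of $U\otimes_k\ov K$ is a polynomial in $s^p$ with coefficients in $U$. Its coefficient in degree $1+p+\dots+p^{n-1}$ is $(\Theta F)^ny$. So $F_t$ is not nilpotent modulo $p$, and the generic fiber of the deformation is not local-local. Being isogenous to its dual, it has positive $p$-rank.
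\end{proof}

\begin{rem}
In Case 2, the map from the Hodge filtration of $M$ to that of the dual lattice is zero, and $\Theta$ is chosen to increase its rank. This is a symplectic version of the rank-increasing deformations which show that exact, or projective, points are dense in linked Grassmannians (\cite[Appendix A]{Oss06}, \cite[\S4.3]{HZ23}).
\end{rem}

\subsection{Prescribing the $p$-rank}
The deformations above give no control over how much the $p$-rank increases. We obtain this control from purity.

\begin{prop}\label{prop:chain}
Let $x\in\cA_0$ and $f(x)\le j\le g$. Then $x$ has a generization $y_j\in\cA_0$ of type $\delta(x)$ and $p$-rank $j$ whose closure has dimension $N-g+j$.
\end{prop}
\begin{proof}
We use descending induction on $j$. Take an ordinary generization of $x$ as in Proposition~\ref{prop:dense}, and let $y_g$ be the generic point of an irreducible component of $\cA_0$ containing it. By Remark~\ref{rem:constant} and Theorem~\ref{thm:prank}~(1), $y_g$ has the required properties.

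Suppose $y_j$ has been constructed and $j>f(x)$. Let $Y$ be the closure of $y_j$, and let $y_{j-1}$ be the generic point of an irreducible component of $Y\cap V_{j-1}$ containing $x$. This component has dimension $N-g+j-1$ by Theorem~\ref{thm:prank}~(2). By Theorem~\ref{thm:prank}~(1) it is not contained in $V_{j-2}$, so $f(y_{j-1})=j-1$. Lemma~\ref{lem:semicontinuity} gives $\delta(x)\preceq\delta(y_{j-1})\preceq\delta(y_j)=\delta(x)$.
\end{proof}

\section{Intersections of the components}
In this section we construct deformations which change the type in a controlled way. We use them to find the components through a point, and then the dimensions of the intersections.

\subsection{Modifying the Tate module}
The construction below is the Serre--Tate construction of extensions, applied to torsion points of an arbitrary connected group. Note that a connected $p$-divisible group over $R$ can have a non-zero Tate module even if $K$ has characteristic $p$.

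\begin{lem}\label{lem:twist}
Let $\cC$ be a connected and $\cE$ an \'etale $p$-divisible group over $R$, and let $v\colon T(\cE)\to T(\cC)\otimes\QQ_p$ be a linear map. After replacing $R$ by its normalization in a finite extension of $K$, there is an extension $0\to\cC\to\cX_v\to\cE\to0$ and a quasi-isogeny $\rho\colon\cX_v\dashrightarrow\cC\times\cE$ such that
\begin{enumerate}
\item $\rho$ induces the identity on $\cC$ and on $\cE$, and is an isomorphism on the special fiber;
\item $\rho(T(\cX_v))=\{(c+v(e),e)\mid c\in T(\cC),\ e\in T(\cE)\}$;
\item if $\mu$ is a quasi-polarization of $\cC\times\cE$ and $\lambda_v=\rho^\vee\mu\rho$ is a homomorphism over $\ov K$, then $\lambda_v$ is a quasi-polarization of $\cX_v$ over $R$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $l$ with $p^lv(T(\cE))\subset T(\cC)$. Reducing $p^lv$ modulo $p^l$ gives a homomorphism $\cE[p^l](\ov K)\to\cC[p^l](\ov K)$. After a finite extension, possibly inseparable, all $\ov K$-points of the finite scheme $\cC[p^l]$ are $R$-points. Since $\cE[p^l]$ is constant, we obtain a homomorphism $u\colon\cE[p^l]\to\cC$ over $R$. Let $\Gamma\subset\cC\times\cE$ be its graph, and put $\cX_v=(\cC\times\cE)/\Gamma$. Let $\rho$ be the quasi-isogeny whose composite with the quotient map is $\mathrm{id}\times p^l$.

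The group $\cX_v$ contains $\cC$, and $p^l$ identifies the quotient $\cE/\cE[p^l]$ with $\cE$. On the special fiber $u$ vanishes, because $\cC[p^l](k)=0$. So $\Gamma_k$ is the kernel of $\mathrm{id}\times p^l$, which proves (1). Inside $T(\cC\times\cE)\otimes\QQ_p$, the lattice $T(\cX_v)$ consists of the elements $(c+v(e),p^{-l}e)$. This proves (2).

For (3), choose $n$ such that $p^n\lambda_v$ is a homomorphism over $R$. It kills $\cX_v[p^n]$ over $\ov K$, hence over $R$ by flatness. So $\lambda_v$ is an isogeny, and it is antisymmetric because $\mu$ is.
\end{proof}

The next proposition is the inductive step in the proof of our main theorem. Recall Pieri's rule: $c^\beta_{\alpha,(n)}\ne0$ exactly when $\beta/\alpha$ is a horizontal strip with $n$ boxes.

\begin{prop}\label{prop:pieri}
Let $x\in\cA_0$ have $p$-rank $f<g$. Then there is a decomposition $\ep(x)=(n)\cup\ep'$, with $n\ge0$, which has the following property. For every partition $\beta$ with $c^\beta_{\alpha(x),(n)}\neq0$, the point $x$ has a generization $z\in\cA_0$ such that
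\[f(z)=f+1,\qquad\alpha(z)=\beta,\qquad\ep(z)=\ep'.\]
\end{prop}
\begin{proof}
Write $\alpha=\alpha(x)$ and $\ep=\ep(x)$. By Proposition~\ref{prop:chain}, there is a deformation $(\cX,\lambda)$ over a ring $R$ of characteristic $p$ whose generic fiber has $p$-rank $f+1$ and type $\alpha\cup\ep$. Let $\cY$ be as in Notation~\ref{nt:filtration}, and let $\eta$ be the type of the generic fiber of $(\cY,\lambda_\cY)$. Lemma~\ref{lem:semicontinuity}~(1) gives $\ep\preceq\eta$. Lemma~\ref{lem:semicontinuity}~(2) and \eqref{eq:filtration} give $\alpha\cup\eta\preceq\alpha\cup\ep$, that is, $\eta\preceq\ep$. Thus $\eta=\ep$.

The group $\cY_{\ov K}$ has $p$-rank one. Hence $T(\cY)\to T(\cY^\vee)$ is a map of free $\ZZ_p$-modules of rank one, with cokernel $\ZZ/p^n$ for some $n\ge0$. We have $\ep=(n)\cup\ep'$, where $\ep'$ is the type of the local-local part of $\cY_{\ov K}$.

Set $\cC=\cX^\mul\times\cY$ and $\cE=\cX^\et$. The maps induced by $\lambda$ on the three graded pieces form a quasi-polarization $\mu$ of $\cC\times\cE$. Since the filtration splits canonically over $k$, the pair $(\cC\times\cE,\mu)$ has the same special fiber as $(\cX,\lambda)$. Note that $T(\cC)=T(\cY)$. Let
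\[w\colon T(\cE)\to T(\cY^\vee)\]
be any $\ZZ_p$-linear map, and apply Lemma~\ref{lem:twist} to $v=\lambda_\cY^{-1}w$. We examine $\lambda_v$ on the three parts of $(\cX_v)_{\ov K}$.

The multiplicative and local-local parts of $(\cX_v)_{\ov K}$ lie in $\cC_{\ov K}$, so $\rho$ is an isomorphism on them. Dually, $\rho^\vee$ is an isomorphism on the \'etale and local-local parts. On the local-local part, $\lambda_v$ is therefore a quasi-polarization of type $\ep'$. On the \'etale part, Lemma~\ref{lem:twist}~(2) identifies $\lambda_v$ with the map
\[T(\cY)\oplus T(\cE)\to T(\cY^\vee)\oplus T((\cX^\mul)^\vee),\qquad(c,e)\mapsto(\lambda_\cY(c)+w(e),\ \mu(e)).\]
This map is integral, and in suitable bases its matrix is
\begin{equation}\label{eq:matrix}
\begin{pmatrix}p^n&w\\0&D\end{pmatrix},\qquad D=\diag(p^{\alpha_1},\dots,p^{\alpha_f}).
\end{equation}
On the multiplicative part, $\lambda_v$ is minus the dual of its \'etale part, so it is a homomorphism there as well.

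By Lemma~\ref{lem:twist}~(1) and (3), $(\cX_v,\lambda_v)$ is a deformation of the quasi-polarized $p$-divisible group of $x$. It gives a generization $z$ with $f(z)=f+1$ and $\ep(z)=\ep'$, and $\alpha(z)$ is the type of the cokernel of \eqref{eq:matrix}. As the row $w$ varies, this cokernel runs through all extensions of $C_\alpha$ by $\ZZ/p^n$. By Theorem~\ref{thm:hall}, every $\beta$ in the statement occurs.
\end{proof}

\subsection{The components through a point}

\begin{thm}\label{thm:incidence}
Let $x\in\cA_0$ and $\delta\in\cP$. Then $x\in X_\delta$ if and only if $K_{\delta/\alpha(x),\ep(x)}\ne0$.
\end{thm}
\begin{proof}
Write $\alpha=\alpha(x)$ and $\ep=\ep(x)$. Suppose $x\in X_\delta$. Choose a deformation $(\cX,\lambda)$ over a ring $R$ of characteristic $p$ whose generic fiber is ordinary of type $\delta$. The generic fiber of $(\cY,\lambda_\cY)$ is then ordinary, and its type $\eta$ satisfies $\eta\succeq\ep$ by Lemma~\ref{lem:semicontinuity}. Taking $\ov K$-points in \eqref{eq:filtration}, we get an exact sequence
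\[0\to C_\eta\to C_\delta\to C_\alpha\to0.\]
So $c^\delta_{\alpha,\eta}\ne0$ by Theorem~\ref{thm:hall}, and $K_{\delta/\alpha,\ep}\ne0$ by Lemma~\ref{lem:kostka}~(1).

For the converse we use descending induction on $f(x)$. If $f(x)=g$, then $\ep$ is empty and the hypothesis forces $\delta=\alpha$. So $x$ is ordinary of type $\delta$. If $f(x)<g$, write $\ep=(n)\cup\ep'$ as in Proposition~\ref{prop:pieri}. By Lemma~\ref{lem:kostka}~(2) there is a partition $\beta$ with $c^\beta_{\alpha,(n)}\ne0$ and $K_{\delta/\beta,\ep'}\ne0$. Let $z$ be the corresponding generization of $x$. The inductive hypothesis gives $z\in X_\delta$. Since $X_\delta$ is closed, $x\in X_\delta$.
\end{proof}

\begin{rem}
We have no control over which part $n$ of $\ep$ is split off in Proposition~\ref{prop:pieri}. The induction works because skew Kostka numbers are symmetric in the weight.
\end{rem}

\begin{cor}\label{cor:order}
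Let $\delta,\eta\in\cP$. The following are equivalent:
\begin{enumerate}
\item $X_\delta$ contains a point of type $\eta$;
\item $\eta\preceq\delta$;
\item $X_\delta$ contains every point of type $\eta$ and $p$-rank zero.
\end{enumerate}
\end{cor}
\begin{proof}
Lemma~\ref{lem:semicontinuity} gives (1)$\Rightarrow$(2). Theorem~\ref{thm:incidence}, with $\alpha(x)$ empty, gives (2)$\Rightarrow$(3). Products of supersingular elliptic curves give (3)$\Rightarrow$(1).
\end{proof}

\begin{cor}
A point $x\in\cA_0$ lies on only one $X_\delta$ if and only if either $\ep(x)$ is empty, or $\alpha(x)$ is empty and $\ep(x)$ has one part.
\end{cor}
\begin{proof}
Write $\alpha=\alpha(x)$ and $\ep=\ep(x)$. In the two listed cases $s_\alpha h_\ep$ is a single Schur function. In general it contains $s_\delta$ both for $\delta=\alpha\cup\ep$ and for $\delta=(\alpha_1+|\ep|,\alpha_2,\alpha_3,\dots)$. Outside the listed cases, these two elements of $\cP$ have different first parts.
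\end{proof}

\subsection{Global geometry}
For a non-empty subset $S\subset\cP$, put
\[X_S=\bigcap_{\delta\in S}X_\delta,\qquad r(S)=\max_{\delta,\eta\in S}\ \max_{i\ge1}\ (\delta^t_i-\eta^t_i).\]

\begin{thm}\label{thm:dimension}
The set $X_S$ is non-empty of dimension $N-r(S)$, and the largest $p$-rank of a point of $X_S$ is $g-r(S)$. Moreover, each irreducible component of $X_S$ is an irreducible component of some $V_f$.
\end{thm}
\begin{proof}
Let $x\in X_S$ have $p$-rank $f$, and let $y_f$ be as in Proposition~\ref{prop:chain}. By Remark~\ref{rem:constant} we have $\alpha(y_f)=\alpha(x)$. The two points have the same type, so also $\ep(y_f)=\ep(x)$. Theorem~\ref{thm:incidence} now shows that $y_f\in X_S$. The closure of $y_f$ is an irreducible component of $V_f$, of dimension $N-g+f$. This proves the last assertion. It also reduces the others to showing that $X_S$ is non-empty with largest $p$-rank $g-r$, where $r=r(S)$.

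Let $x\in X_S$. For each $\delta\in S$, the shape $\delta/\alpha(x)$ has a semistandard filling with entries at most $g-f(x)$. Columns are strictly increasing, so
\[\alpha(x)^t_i\le\delta^t_i\le\alpha(x)^t_i+g-f(x)\qquad\text{for all }i.\]
It follows that $r\le g-f(x)$.

To attain this bound, define a partition $\alpha$ by
\[\alpha^t_i=\max\Big(0,\ \max_{\delta\in S}\delta^t_i-r\Big).\]
It has at most $g-r$ parts, and $\alpha^t_i\le\delta^t_i\le\alpha^t_i+r$ for all $\delta\in S$ and all $i$. Let $\ep$ be the smallest partition, in dominance order, of $m-|\alpha|$ into at most $r$ parts. Thus the $r$ entries of $\ep$ differ from each other by at most one; if $r=0$, then $|\alpha|=m$ and $\ep$ is empty.

Given $\delta\in S$, fill each column of $\delta/\alpha$ with $1,2,\dots$ from the top. This is a semistandard tableau with entries at most $r$. Hence $K_{\delta/\alpha,\gamma}\ne0$ for some partition $\gamma$ with at most $r$ parts. Since $\ep\preceq\gamma$, Lemma~\ref{lem:kostka}~(1) gives $K_{\delta/\alpha,\ep}\neq0$. As noted in \S\ref{subsec:types}, there is a point of $p$-rank $g-r$ with invariants $\alpha$ and $\ep$. By Theorem~\ref{thm:incidence}, it lies in $X_S$.
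\end{proof}

\begin{cor}
If $m\ge1$, the intersection of all the irreducible components of $\cA_0$ has codimension $\min(g,m)-1$.
\end{cor}
\begin{proof}
We compute $r(\cP)$. For $i=1$, the largest value of $\delta^t_i-\eta^t_i$ is $\min(g,m)-1$. For $i\ge2$, this difference is at most $\lfloor m/2\rfloor\le m-1$. It also cannot equal $g$, since $\delta^t_i=g$ forces $m\ge gi$, while $\eta^t_i=0$ forces $m\le g(i-1)$.
\end{proof}

\begin{ex}
Let $d=p^g$. The component $X_{(1^g)}$ consists of the points of type $(1^g)$, that is, of the pairs $(A,p\lambda_0)$ with $\lambda_0$ principal. If such a point has $p$-rank $f$, then $\alpha=(1^f)$ and $\ep=(1^{g-f})$. So it lies on $X_\delta$ if and only if $\delta$ has at least $f$ parts. In this way the other components cut out the entire $p$-rank stratification on $X_{(1^g)}$.
\end{ex}

\begin{ex}
Let $g=3$ and $d=p^6$. The types $(4,1,1)$ and $(3,3)$ are incomparable, so neither component contains a point of the other type. Their conjugates are $(3,1,1,1)$ and $(2,2,2)$, so the two components nevertheless meet in codimension one. The intersection contains all points of $p$-rank two with $\alpha=(3,1)$ and $\ep=(2)$. These have type $(3,2,1)$.
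\end{ex}

\section{Application in lifting polarized abelian varieties}
By Remark~\ref{rem:constant}, a point $x\in\cA_0$ lies on $Z_\delta$ exactly when, after a possible extension of its field of definition, it is the reduction of a polarized abelian variety of type $\delta$ in characteristic zero. In this section we determine when this happens. Theorem~\ref{thm:incidence} reduces the construction of lifts to the ordinary case.

\subsection{The ordinary case}
The following is a computation in Serre--Tate theory.

\begin{lem}\label{lem:ordinary}
Let $\delta,\gamma\in\cP$, and suppose $H_\delta$ has a Lagrangian subgroup $L$ of type $\gamma$. Then $X_\gamma\subset Z_\delta$.
\end{lem}
\begin{proof}
Put $D=\diag(p^{\gamma_1},\dots,p^{\gamma_g})$. We first find an alternating matrix $B$ over $\ZZ_p$ such that the group $H_\delta$ is the cokernel of
\begin{equation}\label{eq:gram}
\begin{pmatrix}0&D\\-D&B\end{pmatrix}.
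\end{equation}
Write $L=\bigoplus_{i=1}^g\ZZ a_i$ with $a_i$ of order $p^{\gamma_i}$. Choose $b_1,\dots,b_g\in H_\delta$ with $\langle a_i,b_i\rangle=p^{-\gamma_i}$ and $\langle a_i,b_j\rangle=0$ for $i\ne j$. The $a_i$ and $b_j$ generate $H_\delta$, and $p^{\gamma_j}b_j\in L^\perp=L$. Lift $(\langle b_i,b_j\rangle)_{i,j}$ to an alternating matrix $(q_{ij})$ over $\QQ_p$, and set $B_{ij}=p^{\gamma_i+\gamma_j}q_{ij}$. These entries are integral because $L$ is isotropic. The element $p^{\gamma_j}b_j+\sum_iB_{ij}a_i$ lies in $L$, and its pairing with $b_l$ is $p^{\gamma_j}(q_{jl}+q_{lj})=0$. It is therefore zero. Hence the surjection $\ZZ_p^{2g}\to H_\delta$ given by $(b_1,\dots,b_g,a_1,\dots,a_g)$ factors through the cokernel of \eqref{eq:gram}. Both groups have order $p^{2m}$, so they are isomorphic.

Now let $x$ be an ordinary point of type $\gamma$. Over $R=W$, let $\cC$ and $\cE$ be the unique lifts of the multiplicative and \'etale parts of its $p$-divisible group. The quasi-polarization lifts to a quasi-polarization $\mu$ of $\cC\times\cE$. After trivializing $\ZZ_p(1)$, it gives an alternating form on $T(\cC)\oplus T(\cE)$. In suitable bases $(c_i)$ of $T(\cC)$ and $(e_i)$ of $T(\cE)$, the matrix of this form is \eqref{eq:gram} with $B$ replaced by $0$.

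Apply Lemma~\ref{lem:twist} with
\[v(e_j)=-\sum_{i<j}p^{-\gamma_i}B_{ij}\,c_i.\]
In the basis $c_1,\dots,c_g,\ e_1+v(e_1),\dots,e_g+v(e_g)$ of $T(\cX_v)$, the form attached to $\lambda_v$ has matrix \eqref{eq:gram}. This matrix is integral, so $\lambda_v$ is a quasi-polarization, and $(\ker\lambda_v)(\ov K)\simeq H_\delta$. Thus $x\in Z_\delta$. The lemma follows because $Z_\delta$ is closed.
\end{proof}

\subsection{The general case}

\begin{thm}\label{thm:lifting}
Let $x\in\cA_0$ and $\delta\in\cP$. The following are equivalent:
\begin{enumerate}
\item $x\in Z_\delta$;
\item $H_\delta$ has an isotropic subgroup $I$ of type $\alpha(x)$ such that $I^\perp/I\simeq H_\eta$ for some $\eta\succeq\ep(x)$;
\item $H_\delta$ has a Lagrangian subgroup whose type $\gamma$ satisfies $K_{\gamma/\alpha(x),\ep(x)}\ne0$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $\alpha=\alpha(x)$ and $\ep=\ep(x)$.

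(1)$\Rightarrow$(2). Choose a lift of $x$ of type $\delta$ over a ring $R$ of mixed characteristic, and use Notation~\ref{nt:filtration}. The group scheme $\cG$ carries the perfect pairing attached to the polarization. Over $\ov K$ this is the commutator pairing of \cite[\S23]{Mum70}, so $\cG(\ov K)$ is isometric to $H_\delta$. Let $I=\cG^\mul(\ov K)$, which has type $\alpha$. Every homomorphism from the connected group $\cG^0$ to the \'etale group $(\cG^\mul)^\vee$ is zero. Hence $\cG^0(\ov K)\subset I^\perp$, and comparing orders in \eqref{eq:filtration} gives equality. Therefore $I$ is isotropic and
\[I^\perp/I\simeq(\ker\lambda_\cY)(\ov K)\simeq H_\eta,\]
where $\eta$ is the type of the generic fiber of $(\cY,\lambda_\cY)$. Lemma~\ref{lem:semicontinuity} gives $\eta\succeq\ep$.

(2)$\Rightarrow$(3). Let $L\subset I^\perp$ be the preimage of the Lagrangian subgroup $C_\eta\subset H_\eta$. Then $L$ is Lagrangian in $H_\delta$, and it is an extension of $C_\eta$ by $C_\alpha$. Its type $\gamma$ satisfies $c^\gamma_{\alpha,\eta}=c^\gamma_{\eta,\alpha}\ne0$ by Theorem~\ref{thm:hall}. So $K_{\gamma/\alpha,\ep}\ne0$ by Lemma~\ref{lem:kostka}~(1).

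(3)$\Rightarrow$(1). The first column of $\gamma/\alpha$ has at most $g-f(x)$ boxes, so $\gamma\in\cP$. Now $x\in X_\gamma$ by Theorem~\ref{thm:incidence}, and $X_\gamma\subset Z_\delta$ by Lemma~\ref{lem:ordinary}.
\end{proof}

\begin{cor}\label{cor:lifting}
Let $x=(A,\lambda)$ be a point of $\cA_0$ over $k$.
\begin{enumerate}
\item Suppose $(\ker\lambda)(k)$ has no $p$-torsion, as is the case when $A$ has $p$-rank zero. Then $x\in Z_\delta$ if and only if $\delta\succeq\delta(x)$.
\item We have $x\in Z_{(m)}$ if and only if $(\ker\lambda)(k)[p^\infty]$ can be generated by two elements. We have $x\in X_{(m)}$ if and only if this group is cyclic.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is the case $I=0$ of Theorem~\ref{thm:lifting}.

For (2), every subgroup of $H_{(m)}=(\ZZ/p^m)^2$ can be generated by two elements. Conversely, let $\alpha(x)=(\alpha_1,\alpha_2)$, and let $a,b$ be a symplectic basis of $H_{(m)}$. The subgroup $I$ generated by $p^{m-\alpha_1}a$ and $p^{m-\alpha_2}b$ is isotropic, because $\alpha_1+\alpha_2\le m$. We have $I^\perp/I\simeq H_\eta$ with $\eta=(m-\alpha_1-\alpha_2)$, and this partition dominates $\ep(x)$. Finally, $K_{(m)/\alpha(x),\ep(x)}\ne0$ if and only if $\alpha(x)$ has at most one part, so the assertion about $X_{(m)}$ follows from Theorem~\ref{thm:incidence}.
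\end{proof}

\begin{ex}
Let $(A,\lambda_0)$ be a principally polarized abelian variety of dimension $g$ in characteristic $p$. By Corollary~\ref{cor:lifting}, $(A,p\lambda_0)$ is the reduction of a polarized abelian variety with elementary divisors $(1,\dots,1,p^g)$ if and only if $A$ has $p$-rank at most two.
\end{ex}

\end{document}
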